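\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\operatorname{BMO}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A direct proof of the oscillatory sparse bound]{A direct proof of the sparse bilinear bound with mean oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Li's theorem that the bilinear form of a Calder\'on--Zygmund operator is dominated by a sparse sum of products of mean oscillations, up to two terms involving $T1$ and $T^*1$. The proof consists of one stopping time and one telescoping sum in a fixed dyadic lattice. It uses no random grids, dyadic shifts or Haar expansions.
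\end{abstract}
\maketitle

\section{Introduction}
Sparse bounds replace a singular integral by a positive sum over an essentially disjoint family of cubes. They grew out of Lerner's proof \cite{L13} of Hyt\"onen's $A_2$ theorem \cite{H12}. For a Calder\'on--Zygmund operator $T$, the basic estimate \cite{CR,L16,LN} is
\[
|Tf|\lesssim\sum_{Q\in\cS}\ave{|f|}_Q1_Q,\qquad \ave{f}_Q:=\frac1{|Q|}\int_Qf .
\]
Here $\cS$ depends on $f$ and is \emph{$\eta$-sparse}: its cubes $Q$ contain pairwise disjoint sets of measure at least $\eta|Q|$. One can also estimate the form $\ave{Tf,g}$ directly, as in the work of Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} and of Lacey and Mena \cite{LM}.

Averages of $|f|$ ignore both the cancellation and the regularity of $f$. Conde-Alonso, Lorist and Rey \cite{CLR} found sparse bounds that retain the former. As for the latter, Benea and Bernicot \cite{BB} showed that when $T1=0$ the averages may be replaced by the mean oscillations
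\[
\Omega(f;Q):=\ave{|f-\ave{f}_Q|}_Q .
\]
Lerner \cite{L26} extended this to Dini kernels, and Di Plinio \cite{DP} combined the two refinements. These pointwise bounds put an oscillation on one entry of the form. The following theorem of Li \cite[Theorem 1.1]{Li} puts it on both.

\begin{thm}\label{main}
Let $T$ be a Calder\'on--Zygmund operator on $\R^d$, and let $f,g\in L^\infty(\R^d)$ have compact support. There is a $(2\cdot3^d)^{-1}$-sparse family $\cS$, contained in one dyadic lattice, such that
\begin{align*}
|\ave{Tf,g}|\lesssim\sum_{Q\in\cS}|Q|\Big(\Omega(f;Q)\Omega(g;Q)&+\|T1\|_{\BMO}\ave{|f|}_Q\Omega(g;Q)\\
&+\|T^*1\|_{\BMO}\Omega(f;Q)\ave{|g|}_Q\Big).
\end{align*}
If $T1\in L^\infty$, the statement holds with $\|T1\|_{L^\infty}\Omega(f;Q)$ in place of $\|T1\|_{\BMO}\ave{|f|}_Q$. If $T^*1\in L^\infty$, it holds with $\|T^*1\|_{L^\infty}\Omega(g;Q)$ in place of $\|T^*1\|_{\BMO}\ave{|g|}_Q$. If both are bounded, both replacements can be made. The implicit constant depends only on $d$, the constants of the kernel and $\|T\|_{L^2\to L^2}$.
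\end{thm}

To our knowledge, the only earlier proof is the one in \cite{Li}. It starts from a version of the dyadic representation theorem, which writes $T$ as an average over random grids of two paraproducts and a series of modified shifts. Each model operator then gets its own stopping time, supported by an $L^2$ bound for the shifts or by the Carleson embedding theorem. The resulting sparse families are merged by a supremum argument.

We work with $T$ itself, using only its definition, the maximal theorem and Lebesgue differentiation. A single stopping time, independent of $T$, splits $f$ and $g$ into bounded pieces of mean zero. We add these pieces in order of decreasing side length and telescope the form. When the piece of $g$ on a cube $Q$ is added, the part of $f$ built so far is uniformly controlled on $3Q$ by the stopping rule. The $L^2$ bound of $T$ therefore handles $3Q$, the kernel handles its complement, and the constant $\ave{f}_Q$ produces the $T1$ term. The three lattice theorem enters only at the end, to make the family dyadic.

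Most of the ingredients have precedents. The splitting is the classical iterated Calder\'on--Zygmund decomposition; see \cite{GJ}, and \cite{BB} for sparse atomic decompositions. Stopping on dilated cubes is as in \cite{L16,L26}. Telescoping a form along the full dyadic filtration is the method of Figiel \cite{F} and of Beylkin, Coifman and Rokhlin \cite{BCR}. Our summation of the tails is in the spirit of \cite[Sections 12--13]{LN} and its adaptation to oscillations in \cite{BB}. The summation by parts for bounded $T1$ is a version of the one in \cite[Lemma 3.2]{Li}. What we add is to telescope along the stopping cubes, ordered by size, and to charge the interaction of a cube with a neighbour to the smallest stopping cube containing that neighbour. These two steps replace the representation theorem and the analysis of shifts.

Section 2 sets up the stopping cubes and the telescoping identity. Section 3 estimates the two kinds of terms that arise and proves Theorem \ref{main}. The applications in \cite[Section 4]{Li} use only the statement of the theorem, so we do not repeat them.

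\section{Preliminaries}
Cubes are half-open and parallel to the axes. A cube $Q$ has centre $c_Q$, side length $\ell(Q)$ and concentric triple $3Q$. We write $\ave{u,v}=\int uv$ and $\|\beta\|_{\BMO}=\sup_Q\Omega(\beta;Q)$.

\subsection{Calder\'on--Zygmund operators}
\begin{defn}
A \emph{Calder\'on--Zygmund operator} is a bounded linear operator $T$ on $L^2(\R^d)$ such that $\ave{Tu,v}=\iint K(x,y)u(y)v(x)\ud y\ud x$ for bounded $u,v$ with disjoint compact supports. The kernel is assumed to satisfy $|K(x,y)|\lesssim|x-y|^{-d}$ and, for some $\alpha\in(0,1]$,
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\frac{|x-x'|^\alpha}{|x-y|^{d+\alpha}}\quad\text{if }|x-x'|\le\tfrac12|x-y|.
\]
The operator $T^*$, given by $\ave{Tu,v}=\ave{u,T^*v}$, is of the same kind.
\end{defn}

We recall the standard estimates on an atom. Let $b$ be bounded, vanish outside a cube $Q$ and have integral zero. Then
\begin{equation}\label{atom}
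\int_{3Q}|T^*b|\lesssim|Q|\|b\|_{L^\infty},\qquad
|T^*b(y)|\lesssim\frac{|Q|\|b\|_{L^\infty}\,\ell(Q)^\alpha}{|y-c_Q|^{d+\alpha}}\quad\text{for a.e. }y\notin3Q .
\end{equation}
The first bound follows from Cauchy--Schwarz and $L^2$ boundedness. For the second, write $T^*b(y)=\int_Q(K(x,y)-K(c_Q,y))b(x)\ud x$, and use the smoothness of $K$ if $|y-c_Q|\ge\sqrt d\,\ell(Q)$ and its size otherwise. In particular $T^*b\in L^1$.

As usual, $T1$ is the $\BMO$ function, defined modulo constants, which is represented on each cube $Q$ by $T1_{3Q}+\int_{\R^d\setminus3Q}(K(\cdot,y)-K(c_Q,y))\ud y$. By Fubini's theorem,
\begin{equation}\label{T1}
\int_{\R^d}T^*b=\ave{T1,b}.
\end{equation}
We write $T1\in L^\infty$ if $T1$ has a bounded representative. Any such representative may be used in Theorem \ref{main}. The same conventions apply to $T^*1$.

\subsection{Dyadic lattices and mean oscillations}
Following \cite{LN}, a \emph{dyadic lattice} is a family of cubes, closed under taking dyadic children, in which any two cubes have a common ancestor and every compact set lies in some cube. The three lattice theorem \cite[Theorem 3.1]{LN} states that for each dyadic lattice $\cD$, the family $\{3Q:Q\in\cD\}$ is a union of $3^d$ dyadic lattices. We fix a lattice $\cD$ with side lengths $2^j/3$, $j\in\Z$. The $3^d$ lattices then have side lengths $2^j$, so they are shifted dyadic grids in the sense of \cite{Li}.

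The \emph{neighbours} of $Q\in\cD$ are the $3^d$ cubes of $\cD$ of side length $\ell(Q)$ that tile $3Q$, including $Q$ itself.

For every function $h$ and constant $c$ we have $\Omega(h;Q)\le2\ave{|h-c|}_Q$. Taking $c=\ave{h}_P$ gives
\begin{equation}\label{add}
\sum_j|Q_j|\Omega(h;Q_j)\le2|P|\Omega(h;P)\quad\text{for disjoint subcubes $Q_j$ of a cube $P$.}
\end{equation}
Since $|\ave{h}_Q-\ave{h}_{3Q}|\le3^d\Omega(h;3Q)$, we also have
\begin{equation}\label{triple}
\Omega(h;Q)\lesssim\ave{|h-\ave{h}_Q|}_{3Q}\lesssim\Omega(h;3Q).
\end{equation}
If $h$ vanishes on a neighbour of $Q$, the middle term is at least $3^{-d}|\ave{h}_Q|$. Hence
\begin{equation}\label{edge}
\ave{|h|}_Q\lesssim\Omega(h;3Q)\quad\text{if $h$ vanishes on a neighbour of $Q$.}
\end{equation}

\subsection{Stopping cubes and the telescoping identity}
From now on $f$ and $g$ are as in Theorem \ref{main}, the letter $h$ stands for either of them, and $Q_0\in\cD$ contains both supports. For $P\in\cD$, let $\cE(P)$ consist of the maximal cubes $I\in\cD$, $I\subseteq P$, such that
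\begin{equation}\label{stop}
\ave{|h-\ave{h}_P|}_{\lambda I}>A\,\Omega(h;\lambda P)\quad\text{for some }h\in\{f,g\},\ \lambda\in\{1,3\}.
\end{equation}
Since $\lambda I\subseteq\lambda P$, the Hardy--Littlewood maximal function of $(h-\ave{h}_P)1_{\lambda P}$ exceeds $A\,\Omega(h;\lambda P)$ on such an $I$. (If $\Omega(h;\lambda P)=0$, the corresponding condition never holds.) By the weak $(1,1)$ inequality and \eqref{triple}, we can fix $A=A(d)$ so that the cubes of $\cE(P)$ have total measure at most $|P|/2$.

Put $\cE^0(P)=\{P\}$ and $\cE^{m+1}(P)=\bigcup_{Q\in\cE^m(P)}\cE(Q)$. Each $\cE^m(P)$ consists of disjoint cubes, and the family of \emph{stopping cubes}
\[
\cF:=\bigcup_{m\ge0}\cE^m(Q_0)
\]
is $\frac12$-sparse. In particular $\sum_{Q\in\cF}|Q|\le2|Q_0|$. For $I\in\cD$ with $I\subseteq Q_0$, let $\pi I$ be the smallest stopping cube containing $I$. If $\pi I=P$, then $I$ fails \eqref{stop}, so
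\begin{equation}\label{good}
\ave{|h-\ave{h}_P|}_{3I}\le A\,\Omega(h;3P)\quad\text{whenever }\pi I=P .
\end{equation}

For $P\in\cF$ define
\[
\Delta_Ph:=(h-\ave{h}_P)1_P-\sum_{Q\in\cE(P)}(h-\ave{h}_Q)1_Q .
\]
This function vanishes outside $P$ and has integral zero. It equals $\ave{h}_Q-\ave{h}_P$ on each $Q\in\cE(P)$ and $h-\ave{h}_P$ on the rest of $P$. The dyadic parent of $Q\in\cE(P)$ fails \eqref{stop}, and so does every dyadic subcube of $P$ that meets the rest of $P$. Taking $\lambda=1$ and using Lebesgue differentiation, we get
\begin{equation}\label{bdd}
\|\Delta_Ph\|_{L^\infty}\lesssim\Omega(h;P),\qquad|\ave{h}_Q-\ave{h}_P|\lesssim\Omega(h;P)\quad\text{for }Q\in\cE(P).
\end{equation}

We now sort the stopping cubes by size. For $k\ge0$, let
\[
\cF_k:=\{Q\in\cF:\ell(Q)=2^{-k}\ell(Q_0)\},
\]
and let $\cM_k$ consist of the maximal cubes in $\bigcup_{j\ge k}\cF_j$. Define
\[
\E_kh:=h-\sum_{Q\in\cM_k}(h-\ave{h}_Q)1_Q .
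\]
Thus $\E_k$ replaces $h$ by its average on each cube of $\cM_k$ and leaves it unchanged elsewhere. In particular $\E_0h=\ave{h}_{Q_0}1_{Q_0}$.

\begin{lem}\label{telescope}
We have
\[
\ave{Tf,g}=\ave{T\E_0f,\E_0g}+\sum_{k\ge0}\sum_{Q\in\cF_k}\Big(\ave{\E_kf,T^*\Delta_Qg}+\ave{\E_{k+1}g,T\Delta_Qf}\Big).
\]
\end{lem}
\begin{proof}
One obtains $\cM_{k+1}$ from $\cM_k$ by replacing each of the finitely many $Q\in\cF_k$ by the cubes of $\cE(Q)$. Therefore
\begin{equation}\label{diff}
\E_{k+1}h-\E_kh=\sum_{Q\in\cF_k}\Delta_Qh ,
\end{equation}
and the $k$-th term of the series equals $\ave{T\E_{k+1}f,\E_{k+1}g}-\ave{T\E_kf,\E_kg}$. Finally, $\ave{T\E_kf,\E_kg}\to\ave{Tf,g}$, because
\[
\|h-\E_kh\|_{L^2}^2\le4\|h\|_{L^\infty}^2\sum_{j\ge k}\sum_{Q\in\cF_j}|Q|\to0.\qedhere
\]
\end{proof}

\section{Sparse domination of the bilinear form}
For $Q\in\cF_k$, let $f^Q$ denote either $\E_kf$ or $\E_{k+1}f$. Allowing both choices lets us treat the two terms in Lemma \ref{telescope} in the same way. By \eqref{T1},
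\begin{equation}\label{split}
\ave{f^Q,T^*\Delta_Qg}=\int_{\R^d}(f^Q-\ave{f}_Q)\,T^*\Delta_Qg+\ave{f}_Q\ave{T1,\Delta_Qg}.
\end{equation}
We call the two summands the cancellative term and the testing term. Set
\[
\Lambda:=\sum_{P\in\cF}|P|\,\Omega(f;3P)\,\Omega(g;3P)<\infty .
\]

\subsection{Oscillatory sparse domination for the cancellative terms}
\begin{lem}\label{cancellative}
We have
\[
\sum_{Q\in\cF}\int_{\R^d}|f^Q-\ave{f}_Q|\,|T^*\Delta_Qg|\lesssim\Lambda .
\]
\end{lem}
\begin{proof}
\emph{The integrals over $3Q$.} Let $Q\in\cF_k$ and let $I$ be a neighbour of $Q$. By \eqref{atom} and \eqref{bdd}, the integral over $I$ is at most a constant times
\[
N(Q,I):=|Q|\,\Omega(g;Q)\,\|f^Q-\ave{f}_Q\|_{L^\infty(I)} .
\]
If $I$ lies outside $Q_0$, then $f^Q=f=0$ on $I$. By \eqref{triple} and \eqref{edge} we get $N(Q,I)\lesssim|Q|\Omega(f;3Q)\Omega(g;3Q)$, so these pairs contribute $O(\Lambda)$.

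Otherwise, let $P=\pi I$. The cubes of $\cM_{k+1}$ that meet $I$ are the maximal stopping cubes strictly contained in $I$, and these are exactly the cubes of $\cE(P)$ that meet $I$. Hence $\E_{k+1}f=\ave{f}_P+\Delta_Pf$ on $I$. By \eqref{diff} the same is true of $\E_kf$, unless $I=P$, in which case $\E_kf=\ave{f}_P$ on $I$. In all cases \eqref{bdd} and \eqref{triple} give
\[
\|f^Q-\ave{f}_P\|_{L^\infty(I)}\lesssim\Omega(f;3P).
\]
Since $Q\subset3I$ and $|Q|=|I|$, applying \eqref{good} to $f$ and to $g$ gives
\[
|\ave{f}_Q-\ave{f}_P|\lesssim\Omega(f;3P),\qquad\Omega(g;Q)\le2\ave{|g-\ave{g}_P|}_Q\lesssim\Omega(g;3P).
\]
Thus $N(Q,I)\lesssim|Q|\Omega(f;3P)\Omega(g;3P)$. For fixed $P$, every $Q$ that occurs satisfies $Q\subset3I\subseteq3P$, and it occurs with at most $3^d$ cubes $I$. By sparseness, the stopping cubes contained in $3P$ satisfy $\sum|Q|\le2|3P|$. So these pairs also contribute $O(\Lambda)$.

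\smallskip
\emph{The integrals over $\R^d\setminus3Q$.} Given $y\notin3Q$, let $I$ be the smallest dyadic ancestor of $Q$ with $y\in3I$. Then $I\ne Q$ and $|y-c_Q|\ge\ell(I)/2$. By \eqref{atom} and \eqref{bdd}, it follows that
\[
|T^*\Delta_Qg|\lesssim|Q|\,\Omega(g;Q)\sum_{I\in\cD,\ I\supsetneq Q}\Big(\frac{\ell(Q)}{\ell(I)}\Big)^\alpha\frac{1_{3I}}{|3I|}\quad\text{a.e. outside }3Q .
\]
The function $f^Q$ is obtained by averaging $f$ over disjoint dyadic cubes of side length at most $\ell(Q)$. Each of these is contained in $3I$ or disjoint from it, so $\ave{|f^Q-c|}_{3I}\le\ave{|f-c|}_{3I}$ for every constant $c$. The integral over $\R^d\setminus3Q$ is therefore at most a constant times $|Q|\Omega(g;Q)\tau(Q)$, where
\[
\tau(Q):=\sum_{I\in\cD,\ I\supsetneq Q}\Big(\frac{\ell(Q)}{\ell(I)}\Big)^\alpha\ave{|f-\ave{f}_Q|}_{3I}.
\]

Suppose that $Q\in\cE(P)$ with $P\in\cF$. By \eqref{bdd}, replacing $\ave{f}_Q$ by $\ave{f}_P$ changes this sum by $O(\Omega(f;P))$. After the replacement, the terms with $Q\subsetneq I\subseteq P$ are controlled by \eqref{good}, since $\pi I=P$. The terms with $I\supsetneq P$ add up to $(\ell(Q)/\ell(P))^\alpha\tau(P)$. Consequently
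\[
\tau(Q)\le C\,\Omega(f;3P)+2^{-\alpha}\tau(P).
\]
At the top, $\tau(Q_0)\lesssim\ave{|f|}_{Q_0}\lesssim\Omega(f;3Q_0)$ by \eqref{edge}, as $f$ vanishes outside $Q_0$. Iterating along the chain $Q=P_0\subsetneq P_1\subsetneq\dots\subsetneq P_n=Q_0$ of all stopping cubes containing $Q$, we obtain $\tau(Q)\lesssim\sum_{m=0}^n2^{-m\alpha}\Omega(f;3P_m)$. Hence
\[
\sum_{Q\in\cF}|Q|\Omega(g;Q)\tau(Q)\lesssim\sum_{P\in\cF}\Omega(f;3P)\sum_{m\ge0}2^{-m\alpha}\sum_{Q\in\cE^m(P)}|Q|\Omega(g;Q).
\]
By \eqref{add}, the innermost sum is at most $2|P|\Omega(g;P)\lesssim|P|\Omega(g;3P)$. The right side is thus $O(\Lambda)$.
\end{proof}

\subsection{Oscillatory sparse domination for the testing terms}
\begin{lem}\label{testing}
For $\beta\in\BMO$, the series $\Pi_\beta(f,g):=\sum_{P\in\cF}\ave{f}_P\ave{\beta,\Delta_Pg}$ converges absolutely, and
\[
|\Pi_\beta(f,g)|\lesssim\|\beta\|_{\BMO}\sum_{P\in\cF}|P|\,\ave{|f|}_{3P}\,\Omega(g;3P).
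\]
If $\beta\in L^\infty$, then also $|\Pi_\beta(f,g)|\lesssim\|\beta\|_{L^\infty}\Lambda$.
\end{lem}
\begin{proof}
Since $\Delta_Pg$ has integral zero, \eqref{bdd} gives
\[
|\ave{\beta,\Delta_Pg}|=|\ave{\beta-\ave{\beta}_P,\Delta_Pg}|\lesssim\|\beta\|_{\BMO}|P|\,\Omega(g;P).
\]
Together with \eqref{triple} and $|\ave{f}_P|\le3^d\ave{|f|}_{3P}$, this proves the first assertion.

Now let $\beta$ be bounded, and put $e(Q):=\int_Q\beta\,(g-\ave{g}_Q)$. Then
\[
|e(Q)|\le\|\beta\|_{L^\infty}|Q|\,\Omega(g;Q),\qquad\ave{\beta,\Delta_Pg}=e(P)-\sum_{Q\in\cE(P)}e(Q).
\]
As $f,g$ are bounded and $\sum_{Q\in\cF}|Q|<\infty$, we may collect the coefficient of each $e(Q)$:
\[
\Pi_\beta(f,g)=\ave{f}_{Q_0}e(Q_0)+\sum_{P\in\cF}\sum_{Q\in\cE(P)}(\ave{f}_Q-\ave{f}_P)\,e(Q).
\]
The first term is $O(\|\beta\|_{L^\infty}\Lambda)$ by \eqref{triple} and \eqref{edge}. By \eqref{bdd} and \eqref{add}, the inner sum is $O(\|\beta\|_{L^\infty}|P|\Omega(f;P)\Omega(g;P))$. Summing over $P$ and using \eqref{triple} finishes the proof.
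\end{proof}

\subsection{Proof of Theorem \ref{main}}
By $L^2$ boundedness and \eqref{edge},
\[
|\ave{T\E_0f,\E_0g}|\lesssim|Q_0|\,\ave{|f|}_{Q_0}\ave{|g|}_{Q_0}\lesssim\Lambda .
\]
The construction of $\cF$ is symmetric in $f$ and $g$. Hence \eqref{split} and Lemmas \ref{cancellative} and \ref{testing} also hold with $(T^*,g,f)$ in place of $(T,f,g)$. Apply \eqref{split} to both terms of the series in Lemma \ref{telescope}. Then Lemma \ref{cancellative} gives
\[
\big|\ave{Tf,g}-\Pi_{T1}(f,g)-\Pi_{T^*1}(g,f)\big|\lesssim\Lambda .
\]
Estimate each of $\Pi_{T1}(f,g)$ and $\Pi_{T^*1}(g,f)$ by the $\BMO$ bound of Lemma \ref{testing} or, when its symbol is bounded, by the $L^\infty$ bound. This yields every inequality asserted in Theorem \ref{main}, with the sum taken over $\{3P:P\in\cF\}$.

This family is $(2\cdot3^d)^{-1}$-sparse, because $\cF$ is $\frac12$-sparse. By the three lattice theorem it is a union of $3^d$ subfamilies, each contained in one dyadic lattice. Take $\cS$ to be the subfamily with the largest sum, at the cost of a factor $3^d$.\qed

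\end{document}
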